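\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
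\newcommand{\num}{\mathrm{num}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}

\title[Numerical motives and Verlinde categories]{Noncommutative numerical motives and Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14C15, 18M20, 20G05}
\keywords{Noncommutative motives, numerical equivalence, motivic Galois groups, tilting modules, Verlinde categories}

\begin{document}
\begin{abstract}
Let $\cA$ be a smooth and proper dg category over a field. We prove that, for almost every prime $p$, the noncommutative numerical motives with coefficients in $\overline{\bbF}_p$ generated by $\cA$ admit a faithful tensor functor to the Verlinde category of the even part of the motivic Galois supergroup of $\cA$. This functor is an equivalence when the supergroup is an ordinary group. When the group is moreover connected, we obtain a Verlinde formula for the rank modulo $p$ of the Euler form on every tensor power of $\cA$, and a product formula for its discriminant. The same results hold for algebraic cycles on the powers of a smooth projective variety.
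\end{abstract}

\maketitle

%-------------------------------------------------------------------
\section{Introduction and statement of results}\label{sec:intro}
%-------------------------------------------------------------------
Kontsevich \cite{IAS} defined noncommutative numerical motives by dividing the Grothendieck groups of smooth and proper dg categories by the kernel of the Euler form $\chi$. Marcolli and Tabuada \cite{MT} identified the resulting category with their category $\NNum(k)_F$, and deduced that it is semi-simple whenever one of the fields $k$ and $F$ contains the other. The point of semi-simplicity is that it leads to a Galois theory. For coefficients of characteristic zero this theory is now available; see \cite{Galois,positive} and \S\ref{sec:motives}. Let $\langle\cA\rangle_F\subset\NNum(k)_F$ be the pseudo-abelian rigid tensor subcategory generated by the motive $U(\cA)$ of a smooth and proper dg category $\cA$. Then there is an equivalence
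\begin{equation}\label{eq:Galois}
\langle\cA\rangle_{\overline{\bbQ}}\simeq\Rep(G,\epsilon)\,,\qquad U(\cA)\mapsto V\,,
\end{equation}
where $G$ is an algebraic supergroup, the {\em motivic Galois supergroup} of $\cA$, and $\epsilon\in G$ is its parity element. The even part $G_\ev$ is a reductive group. We have $G=G_\ev$ as soon as $\cA$ satisfies the sign conjecture $C_{NC}$ of \cite{Galois}.

The definitions of \cite{MT} also allow coefficients of characteristic $p$, and there much less is known. The Euler form acquires a larger kernel modulo $p$, which may grow along the tensor powers of $\cA$ however large $p$ is. Coulembier, Etingof and Ostrik \cite{CEO} proved that a semi-simple tensor category of moderate growth is governed by some group scheme in the Verlinde category $\Ver_p$, but this does not tell us which categories arise from motives. The question is equally natural for algebraic cycles: by a theorem of Vishik \cite{Vishik}, numerical Chow groups modulo $p$ compute the isotropic Chow groups over flexible fields.

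In this article we show that, for almost all $p$, the answer is dictated by $G$. A reductive group $J$ with a central element $\epsilon$ of order at most two has a {\em Verlinde category} $\Ver_p(J,\epsilon)$, obtained from the tilting modules of $J$ in characteristic $p$ by discarding the negligible ones; see \S\ref{sec:tilting}. When $J$ is connected, its simple objects are indexed by the weights in the fundamental alcove. We prove the following\,:

\begin{theorem}\label{thm:main}
Let $\cA$ be a smooth and proper dg category over a field $k$. There is an integer $N\geq1$ such that the following holds for every prime $p\nmid N$.
\begin{itemize}
\item[(i)] The category $\langle\cA\rangle_{\overline{\bbF}_p}$ is abelian semi-simple, and there is a faithful $\overline{\bbF}_p$-linear symmetric monoidal functor
$$\omega_p:\langle\cA\rangle_{\overline{\bbF}_p}\too\Ver_p(G_\ev,\epsilon)$$
sending $U(\cA)$ to the reduction of $V$. Every object of the target is a direct summand of an object in the image of $\omega_p$.
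\item[(ii)] If $G=G_\ev$, then $\omega_p$ is an equivalence.
\end{itemize}
\end{theorem}

Since $N$ depends only on $\cA$, we can compute with all the tensor powers $\cA^{a,b}:=\cA^{\otimes a}\otimes(\cA^\op)^{\otimes b}$ at once. For a smooth and proper dg category $\cB$, let $\rk_0(\cB)$ be the rank of the lattice $K_\num(\cB):=K_0(\cB)/\mathrm{Ker}(\chi)$, let $\disc(\cB)$ be the determinant of $\chi$ on this lattice, and let $\rk_p(\cB)$ be the rank of $\chi$ modulo $p$. Given a representation $Q$ of a connected reductive group, with roots $\Phi$, Weyl group $\mathcal W$ and half-sum of positive roots $\rho$, set
\begin{equation}\label{eq:mu}
\mu_Q(\lambda):=\sum_{w\in\mathcal W}\det(w)\,\dim Q_{w(\lambda+\rho)-\rho}\,.
\end{equation}
For $\lambda$ dominant, this is the multiplicity in $Q$ of the irreducible representation of highest weight $\lambda$.

\begin{theorem}\label{thm:formulas}
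Assume that $G=G_\ev$ is connected. There is an integer $N\geq1$ such that, for all $a,b\geq0$ and $Q:=V^{\otimes a}\otimes(V^\ast)^{\otimes b}$, we have
\begin{eqnarray}
\rk_p(\cA^{a,b})&=&\sum_{\gamma\in\bbZ\Phi}\mu_Q(p\gamma)\qquad\text{for every prime }p\nmid N\,,\label{eq:rank}\\
\disc(\cA^{a,b})&=&\prod_{\alpha\in\Phi}\,\prod_{m\geq2}m^{-\mu_Q(m\alpha)}\qquad\text{up to a unit of }\bbZ[1/N]\,.\label{eq:disc}
\end{eqnarray}
\end{theorem}

The right-hand side of \eqref{eq:rank} is the Verlinde formula, written as an alternating sum. Its term $\gamma=0$ is $\rk_0(\cA^{a,b})$. Without any hypothesis on $G$, we obtain the following dichotomy and finiteness statement\,:

\begin{theorem}\label{thm:dichotomy}
Let $\cA$ be a smooth and proper dg category, and let $G^0_\ev$ be the identity component of $G_\ev$. There is an integer $N\geq1$ such that the following holds for every prime $p\nmid N$.
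\begin{itemize}
\item[(i)] If $G^0_\ev$ is a torus, then $p$ divides none of the integers $\disc(\cA^{a,b})$.
\item[(ii)] Otherwise, $\rk_p(\cA^{n,n})/\rk_0(\cA^{n,n})$ tends to zero exponentially in $n$. In particular, $p$ divides $\disc(\cA^{n,n})$ for all large $n$.
\item[(iii)] If $G^0_\ev$ is semi-simple, then $\langle\cA\rangle_{\overline{\bbF}_p}$ has only finitely many simple objects up to isomorphism.
\end{itemize}
\end{theorem}

Our arguments apply equally to Grothendieck's motives.

\begin{theorem}\label{thm:cycles}
Let $Z$ be a smooth projective $k$-variety, and let $(G,\epsilon,V)$ be attached to the dg category $\perf(Z)$ of perfect complexes. Theorems~\ref{thm:main}, \ref{thm:formulas} and~\ref{thm:dichotomy} remain true when $(K_\num(\cA^{a,b}),\chi)$ is replaced by the group of algebraic cycles of all codimensions on $Z^{a+b}$ modulo numerical equivalence, with its intersection form.
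\end{theorem}

Here $G=G_\ev$ whenever the even K\"unneth projector of $Z$ is algebraic. This covers curves, surfaces, abelian varieties, complete intersections and, by \cite{KM}, all smooth projective varieties over finite fields. If $k=\bbC$ and the powers of $Z$ satisfy the Hodge conjecture, then $G$ is the Hodge group of $Z$, which is connected.

\begin{example}\label{ex:elliptic}
Let $E$ be a complex elliptic curve without complex multiplication, so that $G=\mathrm{SL}_2$. With rational coefficients, $E$ generates infinitely many simple motives up to Tate twist. For almost all $p$, it generates exactly $p-1$ of them modulo $p$. The lattice of cycles on $E^n$ has rank the Catalan number $\frac{1}{n+2}\binom{2n+2}{n+1}$, while for these $p$ and all $n$ its intersection form has rank
$$\frac2p\,\sum_{j=1}^{p-1}\sin^2\Big(\frac{\pi j}{p}\Big)\Big(2+2\cos\frac{\pi j}{p}\Big)^n$$
modulo $p$.
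\end{example}

These results have three limitations. They take $G$ as given. They say nothing about the primes dividing $N$, and we do not bound $N$. Finally, when $G\neq G_\ev$ we obtain a faithful functor rather than an equivalence.

The difficulty in the proof is that we have no integral cohomology theory for dg categories at our disposal, and that infinitely many lattices must be controlled after inverting a single integer. In \S\ref{sec:orders} we show that the representation category of a reductive group has essentially one integral form. One inclusion adapts the light ladders of Elias \cite{Elias} (see also \cite{AST}); the other uses Steinberg modules as in Haboush's proof of geometric reductivity \cite{Haboush}. Related results on generators of invariants and of tilting categories can be found in \cite{DM,Webs}, and reductions of fusion categories modulo primes are studied in \cite{EG}. In \S\ref{sec:integral} we pass to $G$ by an averaging argument, similar to the one used for finite groups in \cite{EO}. The formulas of Theorem~\ref{thm:formulas} then come from known formulas for tilting modules, due to Georgiev--Mathieu \cite{GM}, Andersen--Paradowski \cite{AP} and Andersen--Kulkarni \cite{AKu}.

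%-------------------------------------------------------------------
\subsection*{Notations}
%-------------------------------------------------------------------
The ground field $k$ is arbitrary. We write $K:=\overline{\bbQ}$ and $R:=\overline{\bbZ}[1/N]$, where $\overline{\bbZ}$ is the ring of all algebraic integers. To {\em enlarge} $N$ means to replace it by a multiple; this will happen finitely many times. The letter $\fp$ denotes a maximal ideal of $R$ and $p$ its residue characteristic. From \S\ref{sec:tilting} on, $F:=R/\fp\simeq\overline{\bbF}_p$. A linear map between $K$-vector spaces with chosen bases is {\em integral} if its matrix has entries in $R$.

The ring $R$ is a B\'ezout domain and the $R_\fp$ are valuation rings. Hence, for every subspace $E\subset K^d$, the module $E\cap R^d$ is a free direct summand of $R^d$ of rank $\dim E$. Moreover, if a basis of $E$ lies in $R^d$ and is linearly independent modulo every $\fp$, then it is an $R$-basis of $E\cap R^d$.

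%-------------------------------------------------------------------
\section{Noncommutative numerical motives}\label{sec:motives}
%-------------------------------------------------------------------
Let $\cD$ be an additive rigid symmetric monoidal category. A morphism $f:X\to Y$ is {\em negligible} if $\tr(gf)=0$ for all $g:Y\to X$. The negligible morphisms form a $\otimes$-ideal $\cN$. We write $\cD^\natural$ for the pseudo-abelian envelope of $\cD$, and $\overline{\cD}:=(\cD/\cN)^\natural$.

For any field $F$ of coefficients, the category $\NChow(k)_F$ of noncommutative Chow motives is the pseudo-abelian envelope of the category with objects $U(\cB)$, for $\cB$ smooth and proper, and morphisms $\Hom(U(\cB),U(\cB'))=K_0(\cB^\op\otimes\cB')\otimes F$. It is rigid, and the dual of $U(\cB)$ is $U(\cB^\op)$. We have $\NNum(k)_F=\overline{\NChow(k)_F}$; see \cite{Semi}. By \cite[\S6]{MT}, duality of perfect modules is an isomorphism $K_0(\cB)\simeq K_0(\cB^\op)$ which turns $\chi$ into the composition pairing
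\begin{equation}\label{eq:pairing}
\Hom(U(\cB),\one)\times\Hom(\one,U(\cB))\too\End(\one)\,.
\end{equation}

\begin{notation}
Fix $\cA$, and put $M:=U(\cA)$ and $M^\vee:=U(\cA^\op)$. Let $\cC$ be the $\bbZ$-linear rigid symmetric monoidal category whose objects are the finite direct sums of tensor words in $M$ and $M^\vee$, and whose morphisms are given by the corresponding groups $K_\num$. For every field $F$ we have $\langle\cA\rangle_F=\overline{\cC\otimes F}$.
\end{notation}

The next result is known \cite{Galois,positive}. We recall the argument, since it is the only place where the theory of dg categories intervenes.

\begin{proposition}\label{prop:input}
The Hom-groups of $\cC$ are free of finite rank. There is an algebraic supergroup $G$ over $K$, with parity element $\epsilon$, and a $\otimes$-equivalence $(\cC\otimes K)^\natural\simeq\Rep(G,\epsilon)$. This category is semi-simple, and the image $V$ of $M$ is faithful.
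\end{proposition}

Here $\epsilon\in G(K)$ satisfies $\epsilon^2=1$, conjugation by $\epsilon$ is the parity automorphism of $G$, and $\Rep(G,\epsilon)$ consists of the finite-dimensional representations whose parity is given by $\epsilon$.

\begin{proof}
There is a $\otimes$-functor from $\NChow(k)_\bbQ$ to finite-dimensional super vector spaces over a field of characteristic zero. If $\mathrm{char}(k)=0$, take periodic cyclic homology \cite{Galois}. Otherwise, extend scalars to the perfect closure of $k$ and take rationalized topological periodic cyclic homology \cite{BM,positive}. By the theorem of Andr\'e and Kahn \cite[Erratum, Thm.~1]{AK}, the existence of such a functor implies that $\NNum(k)_\bbQ$ is semi-simple with finite-dimensional Hom-spaces. Pairing with finitely many classes then embeds each $K_\num(\cB)$ in some $\bbZ^r$.

The category $(\cC\otimes K)^\natural$ is therefore semi-simple. A morphism with zero realization is negligible, so every object of this category is killed by a Schur functor. Deligne's theorem \cite{Deligne} now gives $(G,\epsilon)$. The representation $V$ is faithful because it generates $\Rep(G,\epsilon)$.
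\end{proof}

Suppose that the even projector of a realization of $M$ is algebraic, as the sign conjecture predicts. Then $V=V_+\oplus V_-$ in $\Rep(G,\epsilon)$, where $V_+$ is killed by an exterior power and $V_-$ by a symmetric power. Thus $V_+$ is even and $V_-$ is odd, so $G\subset\mathrm{GL}(V_+)\times\mathrm{GL}(V_-)$ and $G=G_\ev$.

%-------------------------------------------------------------------
\section{Tilting modules and Verlinde categories}\label{sec:tilting}
%-------------------------------------------------------------------
Let $J$ be a reductive group over $K$, with identity component $J^0$ and component group $\pi_0$. Let $\epsilon\in J$ be central with $\epsilon^2=1$, and let $V$ be a faithful representation. All representations are $\bbZ/2$-graded by $\epsilon$, and the symmetry of the tensor product follows the Koszul rule. Choose a maximal torus $T^0\subset J^0$, a system of positive roots, and a basis of $V$ made of weight vectors for $T:=T^0\langle\epsilon\rangle$.

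After enlarging $N$, the group $J$ extends to a smooth affine group scheme over $R$, with split reductive identity component and with an $R$-point in each component, which acts on the $R$-span of the chosen basis. We fix such a model and denote by $J_F$ its fiber at $\fp$. We also require that every prime $p\nmid N$ be odd, prime to $|\pi_0|$, and larger than all the numbers $\langle\rho,\alpha^\vee\rangle$.

\begin{notation}
A {\em tensor space} is a finite direct sum $X$ of tensor words in $V$ and $V^\ast$. It comes with a basis, and hence with a reduction $X_F$. We denote by $\cT(J)$ the $R$-linear category of tensor spaces and integral $J$-equivariant maps.
\end{notation}

A finite-dimensional $J_F$-module is {\em tilting} if its restriction to $J^0_F$ has a filtration by Weyl modules $\Delta(\lambda)$ and also one by dual Weyl modules $\nabla(\lambda)$. We use the following facts from \cite[II.4 and II.E]{Jantzen}. Tilting modules are stable under sums, summands, duals and tensor products. For $J^0_F$ there is one indecomposable tilting module for each dominant highest weight. The space $\Ext^i(\Delta(\lambda),\nabla(\nu))$ is $F$ if $i=0$ and $\lambda=\nu$, and is zero otherwise.

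\begin{lemma}\label{lem:tilting}
After enlarging $N$, the following holds for every $\fp$.
\begin{itemize}
\item[(i)] The tilting $J_F$-modules are exactly the direct summands of the reductions of tensor spaces.
\item[(ii)] For all tensor spaces $X$ and $Y$, we have $\cT(J)(X,Y)\otimes_RF\simeq\Hom_{J_F}(X_F,Y_F)$.
\item[(iii)] For every non-zero $J_F$-map $g:X_F\to F$ there is a tensor space $Y$ and a $J_F$-map $h:Y_F\to Y_F\otimes X_F$ such that $(\id\otimes g)h$ is a non-zero idempotent.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Two lattices in a given representation agree after enlarging $N$. So we may assume that the lattice of $V$ is both a sum of integral Weyl modules and a sum of integral dual Weyl modules. Then every $X_F$ is tilting.

Choose finitely many irreducible representations of $J^0$ whose highest weights generate the monoid of dominant weights. Since $V$ is faithful, each of them is a $J^0$-summand of a tensor space, and $K[\pi_0]$ is a $J$-summand of a tensor space. Enlarge $N$ so that these decompositions are integral. Taking tensor products, we see that every tilting $J^0_F$-module is a $J^0_F$-summand of some $X_F$. Since $p\nmid|\pi_0|$, a tilting $J_F$-module $S$ is a summand of $\Ind_{J^0_F}^{J_F}S$, and so of some $X_F\otimes F[\pi_0]$.

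(ii) The dimension of a Hom-space between tilting $J^0_F$-modules is computed from their characters by the same formula as in characteristic zero. This proves the claim for $J^0$. The claim for $J$ follows by averaging over $\pi_0$.

(iii) Let $\mathrm{St}$ be the Steinberg module of $J^0_F$ of highest weight $(p^r-1)\rho$. It is both a Weyl module and a dual Weyl module. Take $r$ so large that $(p^r-1)\rho+\nu$ is dominant for every weight $\nu$ of $X$. By the tensor identity and Kempf's vanishing theorem, $\mathrm{St}\otimes\ker(g)$ is filtered by dual Weyl modules. Hence $\Ext^1(\mathrm{St},\mathrm{St}\otimes\ker(g))=0$, and the surjection $\id\otimes g:\mathrm{St}\otimes X_F\to\mathrm{St}$ splits. Inducing to $J_F$, we find a non-zero tilting module $S$ for which $\id_S\otimes g$ splits. By (i), $S$ is a summand of some $Y_F$.
\end{proof}

\begin{definition}[Gelfand--Kazhdan \cite{GK}, Georgiev--Mathieu \cite{GM}]
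The {\em Verlinde category} $\Ver_p(J,\epsilon)$ is the quotient of the category of tilting $J_F$-modules by the negligible morphisms.
\end{definition}

This category is abelian semi-simple. The element $\epsilon$ affects its symmetry but not the ideal of negligible morphisms. By Lemma~\ref{lem:tilting}(i)--(ii),
\begin{equation}\label{eq:Ver}
\Ver_p(J,\epsilon)\simeq\overline{\cT(J)\otimes_RF}\,.
\end{equation}

Assume now that $J$ is connected. We recall from \cite{GM,AP} that the non-negligible indecomposable tilting modules are the $\nabla(\lambda)$ with $\lambda$ in the {\em alcove}, that is, with $0<\langle\lambda+\rho,\alpha^\vee\rangle<p$ for all positive roots $\alpha$. The number of summands $\nabla(\lambda)$ in a tilting module $Q$ is the alternating sum of the multiplicities $(Q:\nabla(w\cdot\lambda))$, over the elements $w\in\mathcal W\ltimes p\bbZ\Phi$ for which $w\cdot\lambda:=w(\lambda+\rho)-\rho$ is dominant. Every coset $\mathcal Ww$ contains exactly one such element and exactly one translation. For $\lambda=0$ we get, in the notation \eqref{eq:mu},
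\begin{equation}\label{eq:fusion}
\dim\Hom_{\Ver_p(J,\epsilon)}(\one,Q)=\sum_{\gamma\in\bbZ\Phi}\mu_Q(p\gamma)\,.
\end{equation}
Let $\rho^\vee$ be the half-sum of the positive coroots. The {\em quantum dimension}
\begin{equation}\label{eq:qdim}
\delta_p(Q):=\sum_\nu\dim Q_\nu\cdot e^{2\pi i\langle\nu,\rho^\vee\rangle/p}
\end{equation}
is additive and multiplicative, and vanishes on negligible tilting modules. For $\lambda$ in the alcove, Weyl's formula gives
$$\delta_p(\nabla(\lambda))=\prod_{\alpha>0}\frac{\sin(\pi\langle\lambda+\rho,\alpha^\vee\rangle/p)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/p)}>0\,.$$
This number is at least $1$, because $\nabla(\lambda)\otimes\nabla(\lambda)^\ast$ has a trivial summand. So $\delta_p(Q)$ bounds the length of $Q$ in $\Ver_p(J,\epsilon)$.

%-------------------------------------------------------------------
\section{Orders}\label{sec:orders}
%-------------------------------------------------------------------
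We keep the notation of \S\ref{sec:tilting} and set $H:=J^0\langle\epsilon\rangle$. This group is $J^0$ or $J^0\times\bbZ/2$. In both cases its irreducible representations $L(\lambda)$ are indexed by the dominant characters $\lambda$ of $T$. In this section, weights are characters of $T$, ordered by means of the positive roots. We assume that Lemma~\ref{lem:tilting} holds for $H$ as well as for $J$.

\begin{definition}
An {\em order} is an $R$-linear subcategory $\cD$ of the category of tensor spaces and $H$-maps, containing all objects, such that\,:
\begin{itemize}
\item[(a)] $\cD$ is stable under tensor products, and contains the symmetries, the evaluations, the coevaluations, and the structure maps of direct sums;
\item[(b)] each $\cD(X,Y)$ is a finitely generated $R$-module which spans $\Hom_H(X,Y)$ over $K$.
\end{itemize}
When we enlarge $N$, we extend the scalars of $\cD$ accordingly.
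\end{definition}

\begin{proposition}\label{prop:orders}
Every order $\cD$ is equal to $\cT(H)$ after enlarging $N$.
\end{proposition}

Put $W:=V\oplus V^\ast$. By (a), it suffices to compare $\cD$ and $\cT(H)$ on the invariant forms $W^{\otimes n}\to K$. We prove the two inclusions in turn.

\begin{lemma}\label{lem:lower}
After enlarging $N$, we have $\cT(H)\subset\cD$.
\end{lemma}

\begin{proof}
Let $\varpi_1,\ldots,\varpi_s$ generate the monoid of dominant weights. Choose a weight basis of $L_i:=L(\varpi_i)$, with highest weight vector $v_i$, and realize $L_i$ as a direct summand of a tensor space. Call an $H$-map between tensor products of copies of $W$ and of the $L_i$ {\em admissible} if it is integral and its extension by zero to the ambient tensor spaces belongs to $\cD$. Any finite set of such $H$-maps becomes admissible after enlarging $N$. We do this first for the identities of the $L_i$. The admissible maps then contain the symmetries and are stable under composition and tensor product.

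For $m\in\bbN^s$, write
$$L^m:=\bigotimes_iL_i^{\otimes m_i}\,,\qquad v^m:=\bigotimes_iv_i^{\otimes m_i}\,,\qquad|m|:=\sum_im_i\varpi_i\,.$$
The weights of $L^m$ are at most $|m|$, and $v^m$ spans the weight space of weight $|m|$. Given a weight $\nu$ of $W$, an {\em $(m,\nu)$-step} is an $H$-map $\varphi:L^m\otimes W\to L^{m'}$ with $|m'|=|m|+\nu$. Its {\em symbol} $\ell_\varphi\in(W_\nu)^\ast$ is defined by
$$\varphi(v^m\otimes w)=\ell_\varphi(w)\,v^{m'}\,,\qquad w\in W_\nu\,.$$
Let $E(m,\nu)$ be the span of these symbols, and put $\lambda:=|m|$. We claim that
\begin{equation}\label{eq:symbols}
\dim E(m,\nu)=[L(\lambda)\otimes W:L(\lambda+\nu)]\,,
\end{equation}
both sides being zero if $\lambda+\nu$ is not dominant. Indeed, $v^m$ and $v^{m'}$ generate summands $L(\lambda)$ and $L(\lambda+\nu)$, so the symbols are those of the $H$-maps $\varphi:L(\lambda)\otimes W\to L(\lambda+\nu)$. The highest weight coefficient of such a map is killed by the negative root vectors, and $v^m\otimes W$ generates the source under these vectors. Hence $\ell_\varphi=0$ implies $\varphi=0$, which proves \eqref{eq:symbols}. Recall also that every constituent of $L(\lambda)\otimes W$ is of the form $L(\lambda+\nu)$.

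Tensoring an $(m,\nu)$-step with the identity of $L^{m''}$ and reordering the factors gives an $(m+m'',\nu)$-step with the same symbol up to sign. So $E(m,\nu)$ increases with $m$. By Dickson's lemma, each set $\{m\,|\,\dim E(m,\nu)\geq d\}$ has finitely many minimal elements. Consequently there is a finite set $\Sigma\subset\bbN^s$ such that, for all $(m,\nu)$, we have $E(m,\nu)=E(m^\circ,\nu)$ for some $m^\circ\in\Sigma$ with $m^\circ\leq m$.

For each $m^\circ\in\Sigma$ and each $\nu$, choose steps whose symbols form a basis of $E(m^\circ,\nu)$. Enlarge $N$ so that these finitely many steps are admissible and each of these bases is linearly independent modulo every $\fp$. Tensoring with identities, we obtain for {\em every} $(m,\nu)$ a set $\cS(m,\nu)$ of $\dim E(m,\nu)$ admissible steps, whose symbols are linearly independent modulo every $\fp$.

If $|m|=0$, then $L^m$ is the trivial representation. Let $\theta_m:L^m\to K$ send $v^m$ to $1$. The monoid of such $m$ is finitely generated, so after a last enlargement of $N$ all the $\theta_m$ are admissible.

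A {\em path} of length $n$ is a sequence $\pi=(\varphi_1,\ldots,\varphi_n)$, where $\varphi_j$ belongs to some $\cS(m^{(j-1)},\nu_j)$ and has target $L^{m^{(j)}}$, and $m^{(0)}=0$. Its {\em weight} is $\lambda(\pi):=|m^{(n)}|$. Composing the steps gives an admissible map $f_\pi:W^{\otimes n}\to L^{m^{(n)}}$. Let $t_\pi$ be the coefficient of $v^{m^{(n)}}$ in $f_\pi$, regarded as a linear form on the weight space $(W^{\otimes n})_{\lambda(\pi)}$. By \eqref{eq:symbols}, there are $[W^{\otimes n}:L(\lambda)]$ paths of length $n$ and weight $\lambda$.

We show by induction on $n$ that the forms $t_\pi$ of these paths are linearly independent modulo $\fp$. The case $n=0$ is clear. Suppose that $\sum c_\pi t_\pi=0$ is a non-trivial relation over $F$, and write $\pi=(\pi',\varphi)$. Let $\kappa$ be maximal among the weights $\lambda(\pi')$ with $c_\pi\neq0$. Evaluate the relation on $x\otimes w$, where $x\in W_F^{\otimes(n-1)}$ has weight $\kappa$ and $w\in W_F$ has weight $\lambda-\kappa$. If $c_\pi\neq0$ and $\lambda(\pi')\neq\kappa$, then $\kappa$ is not a weight of the target of $f_{\pi'}$, and so $f_{\pi'}(x)=0$. What remains is
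$$\sum_{\lambda(\pi')=\kappa}t_{\pi'}(x)\sum_\varphi c_{(\pi',\varphi)}\,\ell_\varphi(w)=0\,.$$
By induction each inner sum vanishes for all $w$. The independence of the symbols then gives $c_{(\pi',\varphi)}=0$ whenever $\lambda(\pi')=\kappa$, a contradiction.

Take $\lambda=0$. The admissible forms $\theta_{m^{(n)}}f_\pi$ are linearly independent modulo every $\fp$, and their number is $\dim\Hom_H(W^{\otimes n},K)$. They are therefore an $R$-basis of $\cT(H)(W^{\otimes n},K)$, and this basis lies in $\cD$.
\end{proof}

\begin{lemma}\label{lem:upper}
An order which contains $\cT(H)$ is equal to $\cT(H)$.
\end{lemma}

\begin{proof}
Suppose that $g\in\cD(X,K)$ is not integral. For some $\fp$ we can write $g=g_0/c$, where $c\in\fp R_\fp$, and where $g_0$ has entries in $R_\fp$ and is non-zero modulo $\fp$. By Lemma~\ref{lem:tilting}(ii)--(iii), there is a morphism $h:Y\to Y\otimes X$ in $\cT(H)$ such that $u:=(\id\otimes g_0)h$ reduces to a non-zero idempotent. Hence $u$ has an eigenvalue which is a unit of $R_\fp$. On the other hand, $u/c=(\id\otimes g)h$ belongs to the algebra $\cD(Y,Y)$, which is a finitely generated $R$-module. So all the eigenvalues of $u/c$ lie in $R$, a contradiction.
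\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together prove Proposition~\ref{prop:orders}.

%-------------------------------------------------------------------
\section{Integral numerical motives}\label{sec:integral}
%-------------------------------------------------------------------
Let $(G,\epsilon,V)$ be as in Proposition~\ref{prop:input}, and put $J:=G_\ev$. The element $\epsilon$ is central in $J$. By \cite[Thm.~4.5]{Masuoka}, $\cO(G)$ is isomorphic, compatibly with translation by $J$, to the tensor product of $\cO(J)$ with a finite-dimensional exterior algebra. So induction from $J$ to $G$ is exact and preserves finite-dimensionality. Every representation of $G$ is the sum of an object of $\Rep(G,\epsilon)$ and the parity shift of another one, and hence is semi-simple. The functor of $J$-invariants $(\Ind_J^G-)^G$ is therefore exact, that is, $J$ is reductive. We can thus apply \S\S\ref{sec:tilting}--\ref{sec:orders} to $(J,\epsilon,V)$.

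We identify $\cC\otimes K$ with the category of tensor spaces and $G$-maps. It contains $\cC_R:=\cC\otimes R$ as a subcategory.

\begin{proposition}\label{prop:integral}
After enlarging $N$, the following holds.
\begin{itemize}
\item[(i)] The morphisms of $\cC_R$ are exactly the integral $G$-maps.
\item[(ii)] For every $h:Y\to X$ in $\cT(H)$ there is $\widetilde h:Y\to X$ in $\cC_R$ such that $\tr(\widetilde hf)=\tr(hf)$ for all $G$-maps $f:X\to Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda:=\Ind_H^G(\one)$. Since $\epsilon\in H$ and $H$ has finite index in $J$, this is a commutative algebra in $\Rep(G,\epsilon)$. Denote by $\eta:\one\to\Lambda$ its unit, by $\mathsf m$ its product, and by $\xi:\Lambda\to K$ the evaluation at the identity, which is an $H$-equivariant algebra map. By semi-simplicity there is a $G$-map $\sigma:\Lambda\to\one$ with $\sigma\eta=\id$, and $\Lambda$ is a summand of a tensor space. After enlarging $N$, the object $\Lambda$ and the maps $\eta$, $\mathsf m$ and $\sigma$ belong to $\cC_R^\natural$.

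By Frobenius reciprocity, composition with $\xi\otimes\id$ is a bijection
$$\Hom_G(X,\Lambda\otimes Y)\stackrel{\sim}{\too}\Hom_H(X,Y)\,.$$
Write $h\mapsto h^\flat$ for its inverse. For $H$-maps $h$ and $h'$ and a $G$-map $f$, we have
\begin{equation}\label{eq:flat}
\begin{gathered}
(h'h)^\flat=(\mathsf m\otimes\id)(\id\otimes h'^{\,\flat})h^\flat\,,\qquad f^\flat=\eta\otimes f\,,\\
(h\otimes h')^\flat=(\mathsf m\otimes\id)\,\tau\,(h^\flat\otimes h'^{\,\flat})\,,
\end{gathered}
\end{equation}
where $\tau$ is the symmetry which brings the two copies of $\Lambda$ together. Each of these identities is checked by composing with $\xi\otimes\id$. It follows that
$$\cD(X,Y):=\{h\in\Hom_H(X,Y)\,|\,h^\flat\text{ belongs to }\cC_R^\natural\}$$
is an order containing $\cC_R$. Its formation commutes with enlarging $N$. By Proposition~\ref{prop:orders}, we may therefore assume that
\begin{equation}\label{eq:key}
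h\text{ is integral}\quad\Longleftrightarrow\quad h^\flat\text{ belongs to }\cC_R^\natural\,.
\end{equation}
In particular, the morphisms of $\cC_R$ are integral. For $h$ in $\cT(H)$, the map $\widetilde h:=(\sigma\otimes\id)h^\flat$ belongs to $\cC_R$. It is equal to $h$ if $h$ is a $G$-map, and this proves (i).

For (ii), the partial trace of $h^\flat f:X\to\Lambda\otimes X$ is a $G$-map $\one\to\Lambda$. Since $\Hom_G(\one,\Lambda)\simeq K$, it equals $c\,\eta$ for a scalar $c$. Composing with $\xi$ gives $c=\tr(hf)$, and composing with $\sigma$ gives $c=\tr(\widetilde hf)$.
\end{proof}

%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}
%-------------------------------------------------------------------
Take $N$ as in Proposition~\ref{prop:integral}. Given $p\nmid N$, choose $\fp$ above $p$. We have inclusions $\cC_R\subset\cT(J)\subset\cT(H)$, and hence an $F$-linear symmetric monoidal functor
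\begin{equation}\label{eq:functor}
\cC\otimes F\too\cT(J)\otimes_RF\,.
\end{equation}

In particular, traces in $\cC\otimes F$ are computed on super vector spaces, so nilpotent endomorphisms have trace zero. The Jacobson radical of each endomorphism algebra is therefore negligible. The endomorphism algebras of $(\cC\otimes F)/\cN$ are then finite-dimensional and semi-simple, and so $\langle\cA\rangle_F$ is abelian semi-simple by \cite[Lem.~2]{Jannsen}.

Let $f:X\to Y$ be a morphism of $\cC_R$. By Proposition~\ref{prop:integral}(ii), the set of traces $\tr(hf)$ is the same whether $h$ runs through the morphisms $Y\to X$ of $\cC_R$, of $\cT(J)$, or of $\cT(H)$. So a morphism of $\cC\otimes F$ is negligible if and only if its image under \eqref{eq:functor} is negligible. In view of \eqref{eq:Ver}, the functor \eqref{eq:functor} induces a faithful functor
$$\omega_p:\langle\cA\rangle_F=\overline{\cC\otimes F}\too\overline{\cT(J)\otimes_RF}\simeq\Ver_p(J,\epsilon)\,.$$
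Its image contains the reductions of all tensor spaces, which proves (i). If $G=J$, then $\cC_R=\cT(J)$ by Proposition~\ref{prop:integral}(i), and $\omega_p$ is an equivalence. This proves (ii). \qed

\medbreak

The same argument gives a faithful functor $\omega'_p:\langle\cA\rangle_F\to\Ver_p(H,\epsilon)$, which we will use in \S\ref{sec:proof3}.

%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:formulas}}\label{sec:proof2}
%-------------------------------------------------------------------
By \eqref{eq:pairing}, $\rk_p(\cA^{a,b})$ is the dimension of $\Hom(\one,U(\cA^{a,b}))$ in $\langle\cA\rangle_F$. Formula \eqref{eq:rank} thus follows from Theorem~\ref{thm:main}(ii) and \eqref{eq:fusion}.

Let $G_\bbZ$ be the split form of $G$ over $\bbZ$. As in the proof of Lemma~\ref{lem:tilting}, the lattice of $V$ is $V_\bbZ\otimes R$, where $V_\bbZ$ is a sum of integral Weyl modules and $V_\bbZ\otimes\bbZ_p$ is tilting for all $p\nmid N$. Let $Q_p$ be the resulting tilting module over $\bbZ_p$ attached to $Q$. By \eqref{eq:pairing}, $\disc(\cA^{a,b})$ is, up to sign, the determinant of the pairing $\cC(Q,\one)\times\cC(\one,Q)\to\bbZ$. Invariants commute with flat base change. Hence, by Proposition~\ref{prop:integral}(i), this determinant has the same $p$-adic valuation as that of
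\begin{equation}\label{eq:Andersen}
\Hom_{G_{\bbZ_p}}(Q_p,\bbZ_p)\times\Hom_{G_{\bbZ_p}}(\bbZ_p,Q_p)\too\bbZ_p\,.
\end{equation}

The pairing \eqref{eq:Andersen} defines Andersen's filtration for the weight $0$. The valuation of its determinant is the sum of the dimensions, modulo $p$, of the positive terms of that filtration. The sum formula for tilting modules of Andersen and Kulkarni \cite[\S5]{AKu}, at the weight $0$, states that this number is
$$-\sum_{\alpha>0}\ \sum_{m<0\ \text{or}\ m>\langle\rho,\alpha^\vee\rangle}v_p(m)\,\mu_Q(-m\alpha)\,.$$
Since $p>\langle\rho,\alpha^\vee\rangle$, the omitted positive integers $m$ have $v_p(m)=0$. We conclude that
$$v_p(\disc(\cA^{a,b}))=-\sum_{\alpha\in\Phi}\ \sum_{m\geq2}v_p(m)\,\mu_Q(m\alpha)$$
for every $p\nmid N$, which is \eqref{eq:disc}. \qed

%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:dichotomy}}\label{sec:proof3}
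%-------------------------------------------------------------------
(i) The Lie superalgebra of a supergroup whose representations are semi-simple is the product of a reductive Lie algebra and of factors $\mathfrak{osp}(1|2r)$; see \cite{Weissauer}. If $J^0$ is a torus there are no such factors, so $G=J$. Since $p\nmid|\pi_0|$, all $J_F$-modules are then semi-simple. Every non-zero invariant vector of $X_F$ therefore pairs non-trivially with an invariant form. By Lemma~\ref{lem:tilting}(ii) and Proposition~\ref{prop:integral}(i), the form $\chi$ on $K_\num(\cA^{a,b})$ is non-degenerate modulo $p$.

\smallskip

(ii) Put $d:=\dim_KV$. The integer $\rk_p(\cA^{n,n})$ is the dimension of $\End(M^{\otimes n})$ in $\langle\cA\rangle_F$. Since $\omega'_p$ is faithful, it is at most the square of the length of $V_F^{\otimes n}$ in $\Ver_p(H,\epsilon)$. As $H$ is $J^0$ or $J^0\times\bbZ/2$, this length is bounded by the quantum dimension \eqref{eq:qdim} for $J^0$. Thus
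$$\rk_p(\cA^{n,n})\leq\delta_p(V_F)^{2n}\,.$$
Since $V$ is faithful and $J^0$ is not a torus, some weight $\nu$ of $V$ has $\langle\nu,\rho^\vee\rangle>0$. Enlarge $N$ so that all $p\nmid N$ exceed this number. Then $\delta_p(V_F)<d$.

On the other hand, $\rk_0(\cA^{n,n})=\dim\End_G(V^{\otimes n})$. Let $s_i$ be the dimensions of the irreducible constituents of $V^{\otimes n}$ under the symmetric group, and let $r_i$ be their multiplicities. The image of the group algebra lies in $\End_G(V^{\otimes n})$ and has dimension $\sum s_i^2$. Its commutant has dimension $\sum r_i^2\leq(n+1)^{d^2}$, being the $n^{\mathrm{th}}$ symmetric power of the super vector space $V\otimes V^\ast$. Since $\sum r_is_i=d^n$, the Cauchy--Schwarz inequality gives $\rk_0(\cA^{n,n})\geq d^{2n}/(n+1)^{d^2}$. Hence
$$\frac{\rk_p(\cA^{n,n})}{\rk_0(\cA^{n,n})}\leq(n+1)^{d^2}\Big(\frac{\delta_p(V_F)}{d}\Big)^{2n}\,.$$

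\smallskip

(iii) We first show that if $S$ and $S'$ are simple objects of $\langle\cA\rangle_F$ whose images under $\omega'_p$ have a common simple summand, then $S$ is a summand of $\Lambda\otimes S'$. Realize $S$ and $S'$ as summands of tensor spaces $X$ and $Y$, and choose representatives $e$ and $e'$ in $\cC_R$ of the two projectors. By hypothesis there are morphisms $h_0:X\to Y$ and $h':Y\to X$ in $\cT(H)$ such that $h:=e'h_0e$ satisfies $\tr(h'h)\notin\fp$. By \eqref{eq:key}, the maps $h^\flat$ and $g:=(\sigma\mathsf m\otimes\id)(\id\otimes h'^{\,\flat})$ belong to $\cC_R^\natural$. By \eqref{eq:flat}, we have $gh^\flat=\widetilde{h'h}$, and so $\tr(gh^\flat)=\tr(h'h)\notin\fp$. Thus $h^\flat=(\id\otimes e')h_0^\flat\,e$ defines a non-zero morphism $S\to\Lambda\otimes S'$, as claimed.

Consequently, each simple object of $\Ver_p(H,\epsilon)$ occurs in $\omega'_p(S)$ for only finitely many $S$. If $J^0$ is semi-simple, the alcove is finite, and $\Ver_p(H,\epsilon)$ has finitely many simple objects. Since $\omega'_p(S)\neq0$ for all $S$, there are finitely many $S$. \qed

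%-------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:proof4}
%-------------------------------------------------------------------
Define $\cC'$ in the same way as $\cC$, with both $M$ and $M^\vee$ replaced by $Z$, and with morphisms the integral correspondences of all degrees modulo numerical equivalence. The composition pairing between $\cC'(Z^n,\one)$ and $\cC'(\one,Z^n)$ is the intersection form. By \cite[Thm.~1.1]{CvsNC}, the assignment $Z\mapsto U(\perf(Z))$ extends to a fully faithful $\otimes$-functor from rational Chow motives, with correspondences of all degrees, to $\NChow(k)_\bbQ$. Such a functor identifies negligible morphisms, so $\cC'\otimes\bbQ\simeq\cC\otimes\bbQ$ for $\cA=\perf(Z)$. Hence $\cC'$ satisfies Proposition~\ref{prop:input} with the same $(G,\epsilon,V)$. In \S\S\ref{sec:integral}--\ref{sec:proof3} we used only that proposition and the description of the form as a composition pairing. The proofs therefore apply to $\cC'$ without change. \qed

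\medbreak

We end with the computation behind Example~\ref{ex:elliptic}. The Hodge conjecture holds for the powers of $E$, so $G=\mathrm{SL}_2$ and $V=H^\ast(E,K)$ has character $2+z+z^{-1}$. The alcove consists of the weights $0,\ldots,p-2$. In $Q=V^{\otimes n}$ the weight $j$ has multiplicity $d_j=\binom{2n}{n+j}$, and $\mu_Q(j)=d_j-d_{j+2}$. In particular, $\mu_Q(0)$ is the stated Catalan number. The root lattice is $2\bbZ$, so \eqref{eq:rank} becomes
$$\sum_{i\in\bbZ}(d_{2pi}-d_{2pi+2})=\frac1{2p}\sum_{z^{2p}=1}(1-z^{-2})(2+z+z^{-1})^n\,.$$
Grouping $z$ with $z^{-1}$ gives the formula of Example~\ref{ex:elliptic}. Likewise, \eqref{eq:disc} shows that the discriminant of the lattice of cycles on $E^n$ is
$$\prod_{m\geq2}m^{\,d_{2m-2}-2d_{2m}+d_{2m+2}}$$
up to a unit of $\bbZ[1/N]$.

\begin{thebibliography}{99}

\bibitem{AKu} H.~H.~Andersen and U.~Kulkarni, {\em Sum formulas for reductive algebraic groups}. Adv. Math. {\bf 217} (2008), 419--447.

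\bibitem{AP} H.~H.~Andersen and J.~Paradowski, {\em Fusion categories arising from semisimple Lie algebras}. Comm. Math. Phys. {\bf 169} (1995), 563--588.

\bibitem{AST} H.~H.~Andersen, C.~Stroppel and D.~Tubbenhauer, {\em Cellular structures using $U_q$-tilting modules}. Pacific J. Math. {\bf 292} (2018), 21--59.

\bibitem{AK} Y.~Andr\'e and B.~Kahn, {\em Nilpotence, radicaux et structures mono\"\i dales}. Rend. Sem. Mat. Univ. Padova {\bf 108} (2002), 107--291. Erratum, ibid. {\bf 113} (2005), 125--128.

\bibitem{BM} A.~Blumberg and M.~Mandell, {\em The strong K\"unneth theorem for topological periodic cyclic homology}. arXiv:1706.06846.

\bibitem{CEO} K.~Coulembier, P.~Etingof and V.~Ostrik, {\em On Frobenius exact symmetric tensor categories}. Ann. of Math. {\bf 197} (2023), 1235--1279.

\bibitem{Deligne} P.~Deligne, {\em Cat\'egories tensorielles}. Mosc. Math. J. {\bf 2} (2002), 227--248.

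\bibitem{DM} H.~Derksen and V.~Makam, {\em Weyl's polarization theorem in positive characteristic}. Transform. Groups {\bf 26} (2021).

\bibitem{Elias} B.~Elias, {\em Light ladders and clasp conjectures}. arXiv:1510.06840.

\bibitem{EG} P.~Etingof and S.~Gelaki, {\em Reductions of tensor categories modulo primes}. arXiv:1102.2517.

\bibitem{EO} P.~Etingof and V.~Ostrik, {\em On semisimplification of tensor categories}. arXiv:1801.04409.

\bibitem{GK} S.~Gelfand and D.~Kazhdan, {\em Examples of tensor categories}. Invent. Math. {\bf 109} (1992), 595--617.

\bibitem{GM} G.~Georgiev and O.~Mathieu, {\em Fusion rings for modular representations of Chevalley groups}. Contemp. Math. {\bf 175} (1994), 89--100.

\bibitem{Haboush} W.~Haboush, {\em Reductive groups are geometrically reductive}. Ann. of Math. {\bf 102} (1975), 67--83.

\bibitem{Jannsen} U.~Jannsen, {\em Motives, numerical equivalence, and semi-simplicity}. Invent. Math. {\bf 107} (1992), 447--452.

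\bibitem{Jantzen} J.~C.~Jantzen, {\em Representations of algebraic groups}. Second edition. Math. Surveys Monogr. {\bf 107}, Amer. Math. Soc., 2003.

\bibitem{KM} N.~Katz and W.~Messing, {\em Some consequences of the Riemann hypothesis for varieties over finite fields}. Invent. Math. {\bf 23} (1974), 73--77.

\bibitem{IAS} M.~Kontsevich, {\em Noncommutative motives}. Talk at the Institute for Advanced Study, October 2005.

\bibitem{MT} M.~Marcolli and G.~Tabuada, {\em Kontsevich's noncommutative numerical motives}. Compos. Math. {\bf 148} (2012), 1811--1820.

\bibitem{Semi} M.~Marcolli and G.~Tabuada, {\em Noncommutative motives, numerical equivalence, and semi-simplicity}. Amer. J. Math. {\bf 136} (2014), 59--75.

\bibitem{Galois} M.~Marcolli and G.~Tabuada, {\em Noncommutative numerical motives, Tannakian structures, and motivic Galois groups}. J. Eur. Math. Soc. {\bf 18} (2016), 623--655.

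\bibitem{Masuoka} A.~Masuoka, {\em The fundamental correspondences in super affine groups and super formal groups}. J. Pure Appl. Algebra {\bf 202} (2005), 284--312.

\bibitem{CvsNC} G.~Tabuada, {\em Chow motives versus noncommutative motives}. J. Noncommut. Geom. {\bf 7} (2013), 767--786.

\bibitem{positive} G.~Tabuada, {\em Noncommutative motives in positive characteristic and their applications}. Adv. Math. {\bf 349} (2019), 648--681.

\bibitem{Vishik} A.~Vishik, {\em Isotropic and numerical equivalence for Chow groups and Morava $K$-theories}. Invent. Math. {\bf 237} (2024).

\bibitem{Weissauer} R.~Weissauer, {\em Semisimple algebraic tensor categories}. arXiv:0909.1793.

\bibitem{Webs} {\em Webs and tilting modules}. Preprint, arXiv:2612.45683.

\end{thebibliography}

\end{document}
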